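\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}
\newenvironment{enumeratei}{\begin{enumerate}[\upshape (i)]}{\end{enumerate}}
\newenvironment{enumeratea}{\begin{enumerate}[\upshape (a)]}{\end{enumerate}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{case}{Case}

\newcommand\princ[1]{\textup{Princ}(#1)}
\newcommand\Con[1]{\textup{Con}(#1)}
\newcommand\Conc[1]{\textup{Con}_{\textup c}(#1)}
\newcommand\cg[2]{\textup{con}(#1,#2)}
\newcommand\cgi[3]{\textup{con}_{#1}(#2,#3)}
\newcommand\ideal[1]{\mathord\downarrow #1}
\newcommand\tuple[1]{\langle #1\rangle}
\newcommand\pair[2]{\tuple{#1,#2}}
\newcommand\set[1]{\{#1\}}
\newcommand\sd{\mathbin{\triangle}}
\newcommand\tx{{\tilde x}}
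\newcommand\tl{{\tilde\lambda}}
\newcommand\rest{\mathord\upharpoonright}
\renewcommand\phi{\varphi}
\renewcommand\emptyset{\varnothing}

\begin{document}
\title[Principal congruences of an uncountable lattice]
{The ordered set of principal congruences of an uncountable lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The principal congruences of a lattice $L$ form a directed ordered set $\princ L$ with zero. G.~Gr\"atzer asked whether all directed ordered sets with zero arise in this way, and G.~Cz\'edli confirmed this for those with a cofinal chain, in particular for the countable ones. We show that the general answer is negative, already in cardinality $\aleph_1$. We also extend Cz\'edli's theorem: the cofinal chain can be replaced by any cofinal join-subsemilattice $S$ isomorphic to the semilattice of compact congruences of a lattice, provided that above each element outside $S$ there is a least member of $S$, and this member is join-irreducible in $S$. Neither of these two assumptions on $S$ can be omitted. Finally, no sentence of infinitary logic characterizes the ordered sets $\princ L$.
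\end{abstract}

\maketitle

\section{Introduction}
\subsection{Historical background}
The compact congruences of a lattice $K$ form a distributive join-semilattice $\Conc K$ with zero. Conversely, a distributive join-semilattice $S$ with zero is isomorphic to some $\Conc K$ in each of the following cases:
\begin{itemize}
\item[(S1)] $S$ is a lattice (Schmidt~\cite{schmidt});
\item[(S2)] $|S|\leq\aleph_1$ (Huhn~\cite{huhn});
\item[(S3)] each element of $S$ is a finite join of join-irreducible elements (Gr\"atzer and Schmidt~\cite{gs62}).
\end{itemize}
Wehrung~\cite{wehrung} proved that distributivity alone is not sufficient, and R\r{u}\v{z}i\v{c}ka~\cite{ruzicka} found a counterexample of size $\aleph_2$.

The study of the ordered set $\princ L$ of principal congruences began with Gr\"atzer~\cite{ggprincl}, who obtained every bounded ordered set in this form. He asked whether the ordered sets $\princ L$ are exactly the directed ordered sets with zero; see also \cite[Problem~1]{ggtalk}. Cz\'edli~\cite{czcount} proved that every ordered set with zero and a cofinal chain is isomorphic to some $\princ L$, and he deduced an affirmative answer for countable lattices. Later papers deal with monotone maps~\cite{czmaps}, automorphism groups~\cite{czindep}, and the position of $\princ L$ in $\Con L$ for finite $L$~\cite{grlakser}. As far as we know, Gr\"atzer's question has remained open.

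\subsection{Terminology}
Our general reference is Gr\"atzer~\cite{GGLT}. We write $\cg ab$ or $\cgi Lab$ for the congruence of $L$ generated by $\pair ab$. An ordered set $P$ is \emph{representable} if $P\cong\princ L$ for some lattice $L$. We put $\ideal s=\set{p\in P:p\leq s}$, and call $S\subseteq P$ \emph{cofinal} if $P=\bigcup_{s\in S}\ideal s$. We call $S$ a \emph{$\set{\vee,0}$-subsemilattice} of $P$ if $P$ has a zero, $0\in S$, and any two elements of $S$ have a join \emph{in $P$}, which belongs to $S$.

A join-semilattice is \emph{distributive} if $r\leq s\vee t$ implies $r=s'\vee t'$ for some $s'\leq s$ and $t'\leq t$. If, in addition, $r$ is join-irreducible, then $r\leq s$ or $r\leq t$. Join-irreducible elements are nonzero by definition. For intervals of a lattice, $[a,b]\nearrow[c,d]$ means that $b\wedge c=a$ and $b\vee c=d$; this implies $\cg ab=\cg cd$. Symmetric difference is denoted by $\sd$.

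\subsection{Our result}
The positive part of our theorem uses the following concept.

\begin{definition}
A $\set{\vee,0}$-subsemilattice $S$ of an ordered set $P$ is a \emph{skeleton} of $P$ if, for each $p\in P\setminus S$, the set $\set{s\in S:p\leq s}$ has a least element $\bar p$, and $\bar p$ is join-irreducible in $S$.
\end{definition}

\begin{theorem}\label{thmmain}\
\begin{enumeratei}
\item\label{tnec} Every representable ordered set $P$ has a cofinal $\set{\vee,0}$-subsemilattice $S$ such that, for all $s,t\in S$, each $p\leq s\vee t$ is the join in $P$ of finitely many elements of $\ideal s\cup\ideal t$.
\item\label{tvec} The lattice of finite-dimensional subspaces of a vector space $V$ is representable if and only if $\dim V\leq\aleph_0$. In particular, there is a non-representable directed ordered set with zero that has $\aleph_1$ elements and whose principal ideals are finite.
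\item\label{tsuff} If an ordered set $P$ has a skeleton isomorphic to $\Conc K$ for some lattice $K$, then $P\cong\princ L$ for a lattice $L$ with $|L|\leq|P|+\aleph_0$. This applies to every distributive skeleton satisfying \textup{(S1)}, \textup{(S2)}, or \textup{(S3)}.
\item\label{tdist} There is a non-representable distributive join-semilattice with zero, of cardinality $\aleph_2^{\aleph_0}$.
\end{enumeratei}
\end{theorem}

Part \eqref{tvec} answers Gr\"atzer's question with a counterexample of the least possible size. Part \eqref{tsuff} contains the main theorem of \cite{czcount}. Indeed, an ordered set with zero and a cofinal chain has a well-ordered cofinal chain containing $0$, and such a chain is a distributive skeleton satisfying (S1). The other extreme case of \eqref{tsuff}, where the skeleton is $P$ itself, is due to Gr\"atzer and Schmidt~\cite{gsreg}.

For examples between these extremes, take any ordered set $J$ with a closure operator $p\mapsto\bar p$. Let $P$ consist of the sets $\ideal p$ and of all finite unions of sets $\ideal{\bar p}$, ordered by inclusion. These unions, including the empty one, form a distributive skeleton satisfying (S3). So $P$ is representable, although in general it is not a semilattice and has no cofinal chain.

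By \eqref{tdist}, it is not enough in \eqref{tsuff} that the skeleton be distributive. Nor can the join-irreducibility of $\bar p$ be dropped: in \eqref{tvec}, the spans of the finite subsets of a basis satisfy all the other requirements. Part \eqref{tdist} also shows that the condition in \eqref{tnec} is not sufficient, and we do not obtain a condition that is both necessary and sufficient for all ordered sets. The following corollary limits the possible form of such a condition.

\begin{corollary}\label{cormain}\
\begin{enumeratei}
\item\label{ca} An ordered set $Q$ has a cofinal chain if and only if $Q$ is directed and all ordered sets with zero that contain $Q$ as a cofinal subset are representable.
\item\label{cb} For every infinite regular cardinal $\nu$, some representable ordered set is $\mathcal L_{\infty\nu}$-equivalent to a non-representable one. Hence no $\mathcal L_{\infty\infty}$-sentence defines representability.
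\end{enumeratei}
\end{corollary}

Results of the second kind for the semilattices $\Conc K$ were proved by Wehrung~\cite{wanti}, with different methods.

\subsection{Method}
First, the negative results come from the observation that the intervals containing a fixed element generate a join-closed set of principal congruences. For part \eqref{tdist}, we combine this with a diagonal argument and the theorem of \cite{ruzicka}.

Second, part \eqref{tsuff} borrows two ideas from its predecessors. Inequalities between congruences are forced by a variant of Gr\"atzer's lattice $S(p,q)$ from \cite{ggprincl}. As in Cz\'edli~\cite{czcount}, an element $p$ is handled at the first level $\bar p$ above it. Since our levels do not form a chain, we cannot use induction on them, and we treat all levels at once. The theorems of these two papers are not used.

Third, we use Day's doubling construction~\cite{day} and the Boolean triples of Gr\"atzer and Wehrung~\cite{gw}, iterated as in \cite{gsreg}.

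\section{Auxiliary statements and constructions}
\subsection{Base points}
An extension $K$ of a lattice $K_0$ is \emph{congruence-preserving} if each congruence of $K_0$ has exactly one extension to $K$. In this case $\Conc{K_0}\cong\Conc K$.

\begin{lemma}\label{lbase}
Let $o$ be an element of a lattice $K_0$. Then $K_0$ has a congruence-preserving extension $K$ in which every compact congruence is of the form $\cg ok$ with $k\geq o$.
\end{lemma}

\begin{proof}
We recall the following from \cite{gw}; see also \cite[Section~3]{tw}. For a lattice $N$, the triples $\tuple{v\wedge w,u\wedge w,u\wedge v}$, where $u,v,w\in N$, form a lattice $M_3\tuple N$. Meets are componentwise. If the componentwise join of two elements is $\tuple{x,y,z}$, then their join is
\[\tuple{(x\vee y)\wedge(x\vee z),\ (y\vee x)\wedge(y\vee z),\ (z\vee x)\wedge(z\vee y)}.\]
The congruences of $M_3\tuple N$ are exactly the restrictions of the relations $\theta^3$, $\theta\in\Con N$.

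Let $o,a,b\in N$ with $a\leq b$. The map $x\mapsto\tuple{x,a,x\wedge a}$ embeds $N$ in $M_3\tuple N$. It pulls $\theta^3$ back to $\theta$, so it gives a congruence-preserving extension. The element $k=\tuple{o,b,o\wedge b}$ is above the image of $o$, and the two are congruent modulo $\theta^3$ iff $\pair ab\in\theta$. Thus $\cg ab=\cg ok$ in the extension.

Starting from $K_0$, do this successively for all pairs $a\leq b$ of $K_0$, taking unions at limit steps. The result is a congruence-preserving extension $K$. Its compact congruences are the finite joins of the $\cgi Kab$ with $a\leq b$ in $K_0$. It remains to note that $\cg ok\vee\cg o{k'}=\cg o{k\vee k'}$ for $k,k'\geq o$.
\end{proof}

\subsection{Doubling}
Let $C$ be a convex subset of a lattice $N$. Following Day~\cite{day}, put $N[C]=(N\setminus C)\cup(C\times\set{0,1})$, and let $\kappa\colon N[C]\to N$ be the projection. Let $w\leq w'$ mean that $\kappa(w)\leq\kappa(w')$ and, if both elements are in $C\times\set{0,1}$, the same inequality holds for their second components. Then $N[C]$ is a lattice and $\kappa$ is a homomorphism. If $\kappa(w\vee w')\in C$, then the second component of $w\vee w'$ is $1$ iff $w$ or $w'$ is in $C\times\set1$. Meets are described dually.

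\begin{lemma}\label{ldouble}
Let $\theta_0\in\Con N$ and $D\subseteq C$. Assume that $\set d$ is a $\theta_0$-block for all $d\in D$, and that no element of $D$ is comparable with an element of $C\setminus D$. Then
\[\theta=\set{\pair w{w'}: w=w',\text{ or }\pair{\kappa(w)}{\kappa(w')}\in\theta_0\text{ and }\kappa(w)\notin D}\]
is a congruence of $N[C]$.
\end{lemma}

\begin{proof}
Clearly, $\theta$ is an equivalence. Let $\pair w{w'}\in\theta$, $w\neq w'$, and $z\in N[C]$. The elements $\kappa(w\vee z)$ and $\kappa(w'\vee z)$ are congruent modulo $\theta_0$, so we only need to consider the case where both equal some $d\in D$. Then $\kappa(w)$ and $\kappa(w')$ are below $d$ and outside $D$, whence they are outside $C$. Thus the second components of the two joins are determined by $z$, and $w\vee z=w'\vee z$. Meets are treated dually.
\end{proof}

\subsection{Pendants}
For a lattice $H$ with zero, let $H^+=H\setminus\set0$. A \emph{pendant} of a lattice $M$ is a triple $\tuple{H,\phi,\psi}$, where $H$ is a lattice with zero, $\phi\colon H\to M$ preserves binary joins, and $\psi\colon M\to H$ satisfies
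\begin{equation}\label{eadj}
\phi(h)\leq w\iff h\leq\psi(w)\qquad\text{for }h\in H^+,\ w\in M.
\end{equation}
Its \emph{root} is $\phi(0)$. Let $\tuple{H_i,\phi_i,\psi_i}$, $i\in\Omega$, be pendants with roots $u_i$ such that
\begin{equation}\label{eindep}
\phi_i(h)\nleq u_j\qquad\text{for all }i,j\in\Omega\text{ and }h\in H_i^+.
\end{equation}
To \emph{attach} them to $M$, form the disjoint union $L$ of $M$ and the $H_i^+$. These sets keep their orderings, and elements of different $H_i^+$ are incomparable. For $w\in M$ and $h\in H_i^+$, let $w<h$ iff $w\leq u_i$, and let $h<w$ iff $\phi_i(h)\leq w$. We identify the zero of $H_i$ with $u_i$.

\begin{lemma}\label{lpend}
The set $L$ is a lattice, and $M$ and the $H_i$ are sublattices of it. A congruence $\theta$ of $M$ is the restriction of a congruence of $L$, provided that each $i\in\Omega$ satisfies one of the following conditions:
\begin{enumeratea}
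\item\label{psoft} $\pair{u_i}{\phi_i(h)}\in\theta$ for all $h\in H_i$;
\item\label{phard} $u_i$ is the largest element of its $\theta$-block, and there is an $\eta_i\in\Con{H_i}$ such that $\set0$ is an $\eta_i$-block, $\phi_i$ maps $\eta_i$ into $\theta$, and $\psi_i$ maps $\theta$ into $\eta_i$.
\end{enumeratea}
\end{lemma}

\begin{proof}
By \eqref{eindep}, no element of $M$ lies between two elements of $L\setminus M$. Also, $w<h<w'$ with $w,w'\in M$ and $h\in H_i^+$ gives $w\leq u_i\leq\phi_i(h)\leq w'$. It follows that $L$ is an ordered set.

The elements above $h\in H_i^+$ are those above it in $H_i^+$ and those above $\phi_i(h)$ in $M$. The elements below $h$ are those below it in $H_i^+$ and those below $u_i$ in $M$. Hence joins and meets of $M$ and of $H_i$ remain valid in $L$. Furthermore, for $w\in M$ and $g\in H_j^+$ with $j\neq i$,
\begin{equation}\label{eops}
\begin{gathered}
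h\vee w=\begin{cases}h,&\text{if }w\leq u_i,\\ \phi_i(h)\vee w,&\text{otherwise,}\end{cases}
\qquad
h\wedge w=\begin{cases}h\wedge\psi_i(w),&\text{if this is in }H_i^+,\\ u_i\wedge w,&\text{otherwise,}\end{cases}\\
h\vee g=\phi_i(h)\vee\phi_j(g),\qquad h\wedge g=u_i\wedge u_j.
\end{gathered}
\end{equation}
So $L$ is a lattice.

Let $L'$ be the sublattice consisting of $M$ and those $H_i^+$ that satisfy \eqref{phard}. Let $\theta'$ be the equivalence on $L'$ whose blocks are the $\theta$-blocks and the nonzero $\eta_i$-blocks. For these $i$, the ideal $\ideal{u_i}$ is a union of $\theta$-blocks: if $w\leq u_i$ and $\pair w{w'}\in\theta$, then $\pair{u_i}{u_i\vee w'}\in\theta$, whence $w'\leq u_i$. This and \eqref{phard} show that replacing an argument in \eqref{eops} by a $\theta'$-equivalent one changes neither the case that applies nor the $\theta'$-block of the result. The operations inside $M$ and inside $H_i$ also respect $\theta'$. Thus $\theta'\in\Con{L'}$.

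For $w\in L$, let $w^*$ be the least element of $L'$ above $w$, and let $w_*$ be the largest one below $w$. They equal $w$ if $w\in L'$, and they are $\phi_i(w)$ and $u_i$ if $w\in H_i^+\setminus L'$. The map $w\mapsto w^*$ preserves joins, $w\mapsto w_*$ preserves meets, and $\pair{w_*}{w^*}\in\theta'$ by \eqref{psoft}. Hence $w\mapsto w^*/\theta'$ is a homomorphism $L\to L'/\theta'$. Its kernel restricts to $\theta$.
\end{proof}

\section{Extensions along a skeleton}\label{sconstr}
In this section and the next one, $P$ is an ordered set with a skeleton $S=\Conc K$. By Lemma~\ref{lbase}, we can assume that there are $o\in K$ and, for $s\in S$, elements $k_s\geq o$ with $\cgi Ko{k_s}=s$. For $y\geq o$, we write $\|y\|=\cgi Koy$. We extend $K$ in three steps, to lattices $U$, $M$, and $L$.

Let
\[R=P\setminus S,\qquad\Lambda=\set{\pair pq\in P\times R: 0<p<q},\]
and let $X$ be the disjoint union of $R$ and $\Lambda$. Take a disjoint copy $\tilde X=\set{\tx:x\in X}$ of $X$. Define $\tau\colon X\cup\tilde X\to S$ by
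\[\tau(p)=\bar p,\qquad\tau(\pair pq)=\bar q,\qquad\tau(\tx)=\tau(x).\]
All values of $\tau$ are join-irreducible in the distributive semilattice $S$. For $x=\pair pq\in\Lambda$ with $p\in S$, let $m_x=k_{\bar q}\vee k_p$. For every other $x\in X$, let $m_x=k_{\tau(x)}$. In both cases, $\|m_x\|=\tau(x)$. For $p\in R$, put
\[X_p=\set p\cup\set{\lambda:\lambda=\pair pq\in\Lambda\text{ for some }q}\cup\set{\tl:\lambda=\pair qp\in\Lambda\text{ for some }q}.\]
These sets are pairwise disjoint, and none of them contains both $x$ and $\tx$. Since $p<q$ implies $\bar p\leq\bar q$ for $p,q\in R$, we have
\begin{equation}\label{elevel}
\tau(x)\geq\bar p\qquad\text{for all }x\in X_p.
\end{equation}

\subsection{The lattice $U$}
Let $Z$ consist of the pairs $\pair yB$ such that $y\in K$, $B$ is a finite subset of $X\cup\tilde X$, and $y\geq o$ whenever $B\neq\emptyset$. It is a lattice with the componentwise operations. Let $U$ consist of those $\pair yB\in Z$ that satisfy, for all $x\in X$,
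\begin{itemize}
\item[(U1)] if $\set{x,\tx}\subseteq B$, then $y\geq m_x$;
\item[(U2)] if $\set{x,\tx}\cap B\neq\emptyset$ and $\|y\|\geq\tau(x)$, then $\set{x,\tx}\subseteq B$.
\end{itemize}
For $r\in P$, let $\pair yB\equiv_r\pair{y'}{B'}$ mean that $\cgi Ky{y'}\leq r$ and $\tau(x)\leq r$ for all $x\in B\sd B'$. Since joins in $S$ are joins in $P$, the set $S\cap\ideal r$ is an ideal of $\Conc K$. Hence $\equiv_r$ is a congruence of $Z$.

\begin{lemma}\label{lU}
Above each element of $Z$ there is a least element of $U$, called its closure. Thus $U$ is a lattice, whose meets are those of $Z$ and whose joins are the closures of those of $Z$. The restriction of $\equiv_r$ is a congruence of $U$.
\end{lemma}

\begin{proof}
Define maps $\sigma_x,\rho_x\colon Z\to Z$ as follows. If the premise of (U1) holds, then $\sigma_x$ replaces $y$ by $y\vee m_x$. If the premise of (U2) holds, then $\rho_x$ replaces $B$ by $B\cup\set{x,\tx}$. Otherwise, the maps do nothing. Their common fixed points form $U$. Both premises are inherited upwards, so $z\leq z'\in U$ implies $\sigma_x(z)\leq z'$ and $\rho_x(z)\leq z'$. When the maps are applied repeatedly, the finite set $\set{x\in X:\set{x,\tx}\cap B\neq\emptyset}$ stays the same, and each map causes a change at most once. So the closure is reached in finitely many steps.

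Given two elements of $Z$, some finite composite of these maps takes both to their closures. Hence it suffices to show that $\sigma_x$ and $\rho_x$ preserve $\equiv_r$. If $\tau(x)\leq r$, then they keep every element in its block. Assume that $\tau(x)\nleq r$ and $\pair yB\equiv_r\pair{y'}{B'}$. Then $B$ and $B'$ have the same intersection with $\set{x,\tx}$. If it is nonempty and $\tau(x)\leq\|y\|$, then $\tau(x)\leq\|y'\|\vee\cgi Ky{y'}$. Since $\tau(x)$ is join-irreducible and $\cgi Ky{y'}\leq r$, we obtain $\tau(x)\leq\|y'\|$. Thus each premise holds for both pairs or for neither, and the images are congruent.
\end{proof}

\subsection{The lattice $M$}
Let $A_p=\set p$ for $p\in R$, and let $A_\lambda=\set\lambda\cup(\set{p,q}\cap R)$ for $\lambda=\pair pq\in\Lambda$. Note that $\tau(x')\leq\tau(x)$ for $x'\in A_x$. Let $W$ be the set of all finite $A\subseteq X$ such that $x\in A$ implies $A_x\subseteq A$. We order $W$ by \emph{reverse} inclusion, so its meet is union and its join is intersection. Let $M_0$ consist of the triples $\tuple{A,y,B}\in W\times U$ such that
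\begin{itemize}
\item[(M1)] if $A\neq\emptyset$, then $y\leq o$;
\item[(M2)] if $A\neq\emptyset$ and $B\neq\emptyset$, then $A=\set p$ and $B\subseteq X_p$ for some $p\in R$.
\end{itemize}
For $A\in W$, let $I_A=\set{\pair yB:\tuple{A,y,B}\in M_0}$. We have $I_\emptyset=U$ and
\[I_{\set p}=\set{\pair y\emptyset:y\leq o}\cup\set{\pair oB:B\subseteq X_p\text{ is finite}}\qquad(p\in R),\]
while $I_A=\set{\pair y\emptyset:y\leq o}$ for all other $A$. These are ideals of $U$, and $I_{A\cup A'}=I_A\cap I_{A'}$. Therefore $M_0$ is a sublattice of $W\times U$.

The triples with $A\neq\emptyset\neq B$ form a convex subset $C$ of $M_0$. It is the disjoint union of the join-closed sets
\[C_p=\set{\tuple{\set p,o,B}:B\subseteq X_p\text{ is finite and nonempty}}\qquad(p\in R),\]
and elements of different $C_p$ are incomparable. We define $M=M_0[C]$. For $w\in M$, we write $\kappa(w)=\tuple{A(w),y(w),B(w)}$. The elements of $M_0\setminus C$ are called \emph{outer}. We identify $y\in K$ with $\tuple{\emptyset,y,\emptyset}$; this makes $K$ a sublattice of $M$.

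We need names for some elements of $M$. Let
\begin{align*}
u_x&=\tuple{A_x,o,\emptyset},\quad v_x=\tuple{\emptyset,m_x,\set{x,\tx}}&&\text{for }x\in X,\\
e_x&=\tuple{\emptyset,o,\set x}&&\text{for }x\in X\cup\tilde X,\\
a_x&=\pair{\tuple{\set p,o,\set x}}0,\quad b_x=\pair{\tuple{\set p,o,\set x}}1&&\text{for }p\in R,\ x\in X_p,\\
a_\lambda&=\tuple{\emptyset,o,\set\lambda},\quad b_\lambda=\tuple{\emptyset,k_p,\set\lambda}&&\text{for }\lambda=\pair pq\in\Lambda,\ p\in S.
\end{align*}
In the last line, $\lambda$ belongs to none of the sets $X_{p'}$, and (U2) holds for $b_\lambda$ because $p<\bar q$. The definition of $Z$, (U1), and (M2) give that, for all $w\in M$,
\begin{equation}\label{efilters}
\begin{aligned}
w\geq v_x&\iff\set{x,\tx}\subseteq B(w)&&\text{for }x\in X,\\
w\geq a_x&\iff x\in B(w)&&\text{whenever $a_x$ is defined}.
\end{aligned}
\end{equation}

\subsection{The lattice $L$}\label{ssL}
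For each $x\in X$, we take two copies of the following pendant: $H=\set{0,1}$, $\phi(0)=u_x$, $\phi(1)=v_x$, and $\psi(w)=1$ iff $w\geq v_x$. Their nonzero elements are denoted by $z_x$ and $z_\tx$.

For each $\lambda\in\Lambda$, we take one more pendant. Whenever $\lambda$ is fixed, we abbreviate
\[u=u_\lambda,\quad v=v_\lambda,\quad a=a_\lambda,\quad b=b_\lambda,\quad c=a_\tl,\quad d=b_\tl.\]
We have $u<a<b\leq v$ and $u<c<d\leq v$, and \eqref{efilters} yields $a\vee c=v$. Consider the sublattices $E=\set u\cup[a,b]$ and $F=\set{u,c,d}$ of $M$, and let
\[H_\lambda=\set{\pair fg\in E\times F: g=d\text{ implies }f\in\set{u,b}}.\]
This is a lattice with zero $\pair uu$. Meets are componentwise, and the join is the componentwise join followed by the correction
\begin{equation}\label{ecorr}
\pair fd\mapsto\pair bd\qquad\text{if }f\neq u.
\end{equation}
Let $\phi(\pair fg)=f\vee g$. Since $a\vee c=v$, the correction does not change this value, so $\phi$ preserves joins. For $w\in M$, let $\psi(w)=\pair fg$, where
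\[f=\begin{cases}w\wedge b,&\text{if }w\geq a,\\u,&\text{otherwise,}\end{cases}\qquad
g=\begin{cases}w\wedge d,&\text{if }w\geq c,\\u,&\text{otherwise.}\end{cases}\]
If $f\neq u\neq g$, then $w\geq v$ and $\psi(w)=\pair bd$. Hence $\psi$ maps into $H_\lambda$, and \eqref{eadj} is immediate.

The pendants with root $u_x$ are said to have \emph{index} $x$. Condition \eqref{eindep} holds, since $B(\phi(h))\neq\emptyset$ for all nonzero $h$, while $B(u_x)=\emptyset$. We let $L$ be the lattice obtained by attaching all these pendants to $M$.

\section{Congruences of the extension}\label{scong}
In this section, congruences are generated in $L$ unless a subscript says otherwise. Define
\[\Theta_s=\cg o{k_s}\quad\text{for }s\in S,\qquad\Theta_p=\cg{a_p}{b_p}\quad\text{for }p\in R.\]
We are going to show that $p\mapsto\Theta_p$ is an isomorphism from $P$ onto $\princ L$. On $S$, this is the natural map $\Conc K\to\Conc L$. Thus $\Theta_0$ is the equality relation, $\Theta_{s\vee t}=\Theta_s\vee\Theta_t$ for $s,t\in S$, and $\cg y{y'}=\Theta_{\cgi Ky{y'}}$ for $y,y'\in K$.

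For $x\in X$, the sets $\set{o,e_x,e_\tx,m_x,v_x}$ and $\set{u_x,o,z_x,z_\tx,v_x}$ are sublattices isomorphic to $M_3$; this follows from (U1), (U2), and \eqref{eops}. Both contain $o$ and $v_x$, the lattice $M_3$ is simple, and $\cg o{m_x}=\Theta_{\tau(x)}$. Therefore,
\begin{equation}\label{ediamond}
\text{any two distinct elements of either sublattice generate }\Theta_{\tau(x)}.
\end{equation}

\begin{lemma}\label{louter}
If $w=\tuple{A,y,B}$ and $w'=\tuple{A',y',B'}$ are outer elements, then $\cg w{w'}=\Theta_s$, where
\[s=\cgi Ky{y'}\vee\bigvee\set{\tau(x):x\in(A\sd A')\cup(B\sd B')}\in S.\]
\end{lemma}

\begin{proof}
With empty meets and joins omitted, we have
\[w=\Bigl(y\wedge\bigwedge_{x\in A}u_x\Bigr)\vee\bigvee_{x\in B}e_x.\]
By \eqref{ediamond}, the $u_x$ with $x\in A\setminus A'$ and the $e_x$ with $x\in B\setminus B'$ are congruent to $o$ modulo $\Theta_s$. If $A\neq\emptyset$, then $B=\emptyset$ and $y\leq o$. If $B\neq\emptyset$, then $A=\emptyset$ and $y\geq o$. So these terms can be deleted, and
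\[w\equiv\Bigl(y\wedge\bigwedge_{x\in A\cap A'}u_x\Bigr)\vee\bigvee_{x\in B\cap B'}e_x\pmod{\Theta_s}.\]
The same holds for $w'$ with $y'$ in place of $y$. As $\pair y{y'}\in\Theta_s$, we obtain $\pair w{w'}\in\Theta_s$.

Conversely, let $\Phi=\cg w{w'}$. The polynomial $\xi\mapsto(\xi\vee(y\wedge y'))\wedge(y\vee y')$ sends $w$ to $y$ and $w'$ to $y'$, so $\pair y{y'}\in\Phi$. If $x\in B\setminus B'$, then $\xi\mapsto(\xi\vee o)\wedge e_x$ sends $w$ to $e_x$ and $w'$ to $o$. If $x\in A\setminus A'$, then $w\leq u_x$ and $w'\nleq u_x$, whence $w\vee z_x=z_x$ and $w'\vee z_x\geq v_x$. In both cases, \eqref{ediamond} gives $\Theta_{\tau(x)}\subseteq\Phi$. By symmetry, $\Theta_s\subseteq\Phi$.
\end{proof}

For every $w\in L$, the elements $w\wedge o$ and $w\vee o$ are outer. The equalities $A(w)=A(w\wedge o)$ and $B(w)=B(w\vee o)$ hold for $w\in M$, and we take them as definitions for $w\notin M$. If $w$ is a nonzero element of a pendant of index $x$, then $A(w)=A_x$, and $B(w)=B(\phi(w))$ is a nonempty subset of $\set{x,\tx}$. Lemma~\ref{louter} implies that, for all $w,w'\in L$,
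\begin{equation}\label{ediff}
x\in(A(w)\sd A(w'))\cup(B(w)\sd B(w'))\ \Longrightarrow\ \Theta_{\tau(x)}\subseteq\cg w{w'}.
\end{equation}

We partition $L$ into \emph{cells}, each having a \emph{level} in $S$, as follows.
\begin{itemize}
\item Each outer element forms a cell of level $0$.
\item For $t\in C_p$, the set $\set t\times\set{0,1}$ is a cell of level $\bar p$.
\item For $x\in X\cup\tilde X$, the set $\set{z_x}$ is a cell of level $\tau(x)$.
\item Each $H_\lambda^+$ splits into three cells of level $\tau(\lambda)$, namely
\[[a,b]\times\set u,\qquad\set u\times\set{c,d},\qquad([a,b]\times\set c)\cup\set{\pair bd}.\]
The values of $B$ on them are $\set\lambda$, $\set\tl$, and $\set{\lambda,\tl}$, respectively.
\end{itemize}
Every cell is a sublattice. Let $\ell(w)$ denote the level of the cell of $w$.

\begin{lemma}\label{lcells}
If $w$ and $w'$ belong to different cells, then $\cg w{w'}=\Theta_s$ for some $s\in S$.
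\end{lemma}

\begin{proof}
Let $\Phi=\cg w{w'}$. First we show that $\Theta_{\ell(w)}\subseteq\Phi$. Suppose not. Then $w$ is not outer, and we exclude the remaining possibilities in turn.

\begin{case}[$w\in\set{z_x,z_\tx}$ for some $x\in X$]\label{cone}
Since $w'\neq w$, either $w\vee w'\geq v_x$ or $w'\leq u_x$. So $\Phi$ contains $\pair w{v_x}$ or $\pair{u_x}w$, contradicting \eqref{ediamond}.
\end{case}

\begin{case}[$w\in H_\lambda^+$]\label{ctwo}
By \eqref{ediff}, $\lambda\in A(w')$ and $B(w')\cap\set{\lambda,\tl}=B(w)\neq\emptyset$. Hence $w'\notin M$ by (M2). Since $\lambda\in A_x$ only for $x=\lambda$, the pendant containing $w'$ has index $\lambda$, and $\ell(w')=\ell(w)$. Case~\ref{cone}, applied to $w'$, shows that $w'\in H_\lambda^+$. Now $B(w')=B(w)$ puts $w$ and $w'$ in the same cell, a contradiction.
\end{case}

\begin{case}[$w\in C_p\times\set{0,1}$]
By \eqref{elevel}, $\Theta_{\tau(x)}\nsubseteq\Phi$ for all $x\in X_p$. Thus \eqref{ediff} gives $p\in A(w')$ and $B(w')\cap X_p=B(w)\neq\emptyset$. If $w'\notin M$, then $\ell(w')=\tau(x)$ for any $x\in B(w)$, and Case~\ref{cone} or Case~\ref{ctwo}, applied to $w'$, gives a contradiction. If $w'\in M$, then (M2) yields $\kappa(w')=\kappa(w)$, a contradiction again.
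\end{case}

So $\Theta_{\ell(w)}\subseteq\Phi$ and, by symmetry, $\Theta_{\ell(w')}\subseteq\Phi$.

Next, $w$ is congruent modulo $\Theta_{\ell(w)}$ to an outer element $w_0$. Indeed, if $w$ is not outer, then $w\geq u_x$ for some $x\in X$ with $\tau(x)=\ell(w)$, and we can take $w_0=w\vee o$ by \eqref{ediamond}. Choose $w_0'$ for $w'$ in the same way. Then
\[\Phi=\Theta_{\ell(w)}\vee\Theta_{\ell(w')}\vee\cg{w_0}{w_0'},\]
and Lemma~\ref{louter} completes the proof.
\end{proof}

\begin{lemma}\label{lonto}
The map $p\mapsto\Theta_p$ from $P$ to $\princ L$ is surjective and order-preserving.
\end{lemma}

\begin{proof}
By Lemma~\ref{lcells}, surjectivity only needs to be checked for comparable pairs within a cell. For $t\leq t'$ in $C_p$, we have $[\pair t0,\pair t1]\nearrow[\pair{t'}0,\pair{t'}1]$. Since $C_p$ is join-closed, all cells over $C_p$ generate $\Theta_p$.

Let $\lambda=\pair pq\in\Lambda$. By the previous paragraph, $\cg cd=\Theta_q$. Also, $\cg ab=\Theta_p$, and any two elements of $[a,b]$ generate some $\Theta_r$. This follows from the previous paragraph if $p\in R$, and from Lemma~\ref{louter} if $p\in S$. For $a\leq f\leq f'\leq b$, \eqref{eops} and \eqref{ecorr} give
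\begin{align*}
[\pair fu,\pair{f'}u]&\nearrow[f,f'],&[\pair fu,\pair{f'}u]&\nearrow[\pair fc,\pair{f'}c],\\
[\pair uc,\pair ud]&\nearrow[c,d],&[\pair uc,\pair ud]&\nearrow[\pair fc,\pair bd].
\end{align*}
This covers all nontrivial comparable pairs in the three cells of $H_\lambda^+$, and proves surjectivity. It also shows that
\[\Theta_p=\cg{\pair ac}{\pair bc}\subseteq\cg{\pair ac}{\pair bd}=\Theta_q.\]

Thus $p<q$ implies $\Theta_p\subseteq\Theta_q$ if $q\in R$, and we already know this for $p,q\in S$. Finally, let $p\in R$, $q\in S$, and $p<q$. Then $\bar p\leq q$, and $u_p\leq a_p<b_p\leq v_p$ yields $\Theta_p\subseteq\Theta_{\bar p}\subseteq\Theta_q$.
\end{proof}

\begin{lemma}\label{lsep}
If $p,r\in P$ and $\Theta_p\subseteq\Theta_r$, then $p\leq r$.
\end{lemma}

\begin{proof}
Fix $r$. Call $x\in X\cup\tilde X$ \emph{small} if $\tau(x)\leq r$, and \emph{large} otherwise. Let $\theta_0$ relate $\tuple{A,y,B}$ and $\tuple{A',y',B'}$ in $M_0$ iff $\pair yB\equiv_r\pair{y'}{B'}$ and all elements of $A\sd A'$ are small. By Lemma~\ref{lU}, $\theta_0\in\Con{M_0}$.

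Let $D=\bigcup\set{C_p:p\in R,\ p\nleq r}$. If $p\in R$ and $p\nleq r$, then all elements of $X_p$, including $p$, are large by \eqref{elevel}. In this case, (M2) shows that each element of $C_p$ forms a $\theta_0$-block. So Lemma~\ref{ldouble} provides a congruence $\theta$ of $M$. By its definition,
\begin{equation}\label{etest}
\pair o{k_s}\in\theta\iff s\leq r,\qquad\pair{a_p}{b_p}\in\theta\iff p\leq r
\end{equation}
for $s\in S$ and $p\in R$. It suffices to show that $\theta$ is the restriction of a congruence of $L$. Indeed, by \eqref{etest}, such a congruence includes $\Theta_r$, but it includes no $\Theta_p$ with $p\nleq r$. We check the conditions of Lemma~\ref{lpend} for the pendants of index $x\in X$.

If $x$ is small, then so are all elements of $A_x$, and $\pair{u_x}{v_x}\in\theta$. Hence \eqref{psoft} holds.

Let $x$ be large, and let $\pair w{u_x}\in\theta$. Then $x\in A(w)$, so $A_x\subseteq A(w)$ and $y(w)\leq o$. If $B(w)$ were nonempty, then (M2) would give $x\in R$ and $B(w)\subseteq X_x$. Its elements would then be large by \eqref{elevel}, contrary to $B(u_x)=\emptyset$. Thus $w\leq u_x$, and $u_x$ is the largest element of its block. By \eqref{efilters}, the filter generated by $v_x$ is a union of $\theta$-blocks. Therefore the two-element pendants of index $x$ satisfy \eqref{phard} with the equality relation.

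It remains to consider $H_\lambda$ for a large $\lambda=\pair pq$. By \eqref{efilters}, the filters generated by $a$ and by $c$ are unions of $\theta$-blocks. In particular, $u$ is congruent to no other element of $E$ or $F$. Let $\eta$ be the congruence of $E\times F$ induced by $\theta$ in both components. We claim that the correction \eqref{ecorr} preserves $\eta$. If $q\leq r$, then $p\leq r$ and $\pair ab\in\theta$, so the correction keeps each element in its block. If $q\nleq r$, then $\pair cd\notin\theta$, so it applies either to all elements of a block or to none, and its value is always $\pair bd$. This proves the claim.

Consequently, $\eta$ restricts to a congruence of $H_\lambda$, in which the zero forms a block. Clearly, $\phi$ maps it into $\theta$. The property of the two filters shows that $\psi$ maps $\theta$ into it. Hence \eqref{phard} holds.
\end{proof}

\section{Beyond cofinal chains}
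From now on, $L$ denotes an arbitrary lattice. We shall use the following well-known fact; see \cite{GGLT}. If $a\leq b$ in $L$ and $\pair ab\in\Phi\vee\Psi$, where $\Phi,\Psi\in\Con L$, then
\begin{equation}\label{echain}
\text{there is a chain }a=c_0\leq\dots\leq c_n=b\text{ with all }\pair{c_{j-1}}{c_j}\in\Phi\cup\Psi.
\end{equation}

\begin{lemma}\label{lcof}
For every lattice $L$, some $\set{\vee,0}$-subsemilattice of $\Con L$ is a cofinal subset of $\princ L$.
\end{lemma}

\begin{proof}
Fix $o\in L$, and let $S=\set{\cg ab:a\leq o\leq b}$. This set contains the zero congruence. It is cofinal, since $\cg xy\subseteq\cg{x\wedge y\wedge o}{x\vee y\vee o}$. If $a\leq o\leq b$ and $c\leq o\leq d$, then $a,b,c,d$ are all congruent to $o$ modulo $\cg ab\vee\cg cd$. Hence this join equals $\cg{a\wedge c}{b\vee d}$, which is in $S$.
\end{proof}

A join-homomorphism $\mu$ between semilattices is \emph{weakly distributive} if $\mu(\alpha)\leq e\vee e'$ implies that $\alpha\leq\beta\vee\beta'$ for some $\beta$ and $\beta'$ with $\mu(\beta)\leq e$ and $\mu(\beta')\leq e'$. The next statement is the lattice case of the main theorem of R\r{u}\v{z}i\v{c}ka~\cite{ruzicka}, which sharpens Wehrung~\cite{wehrung}.

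\begin{lemma}[\cite{ruzicka}]\label{lruz}
There is a distributive join-semilattice $G$ with $0$ and $1$ such that $|G|=\aleph_2$ and, for every lattice $N$, no weakly distributive $\set{\vee,0}$-homomorphism $\Conc N\to G$ has $1$ in its range.
\end{lemma}

Being bounded, $G$ itself is representable. This is possible because joins in $\princ L$ need not be joins in $\Con L$. We shall combine many copies of $G$ so that Lemma~\ref{lcof} controls all joins in one of them.

Let $G^+=G\setminus\set0$, and let $T$ be the set of finite sequences over $G^+$. For an infinite sequence $b\in(G^+)^\omega$, let $b\rest n\in T$ be its initial segment of length $n$. Define $t_b\colon T\to G$ by $t_b(b\rest n)=b(n)$ for $n<\omega$, and let $t_b$ be $0$ elsewhere. For a finite, possibly empty, set $F\subseteq(G^+)^\omega$, let $t_F=\bigvee_{b\in F}t_b$ in $G^T$. Let $P_G$ consist of the functions $f\colon T\to G$ that differ from some $t_F$ at only finitely many places. It is a $\set{\vee,0}$-subsemilattice of $G^T$ with $\aleph_2^{\aleph_0}$ elements.

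Distinct infinite sequences have only finitely many common initial segments. So if $f$ and $F$ are as above, then, for each $b$ and all sufficiently large $n$,
\begin{equation}\label{ebranch}
f(b\rest n)=\begin{cases}b(n),&\text{if }b\in F,\\0,&\text{if }b\notin F.\end{cases}
\end{equation}
In particular, $f$ determines $F$, which we denote by $F(f)$.

\begin{lemma}\label{lPG}
The semilattice $P_G$ is distributive, but it is not representable.
\end{lemma}

\begin{proof}
Let $f\leq g\vee h$ in $P_G$. By \eqref{ebranch}, $F(f)\subseteq F(g)\cup F(h)$. Put $g'=t_{F(f)\cap F(g)}$ and $h'=t_{F(f)\cap F(h)}$. The relations $f=g'\vee h'$, $g'\leq g$, and $h'\leq h$ hold at all but finitely many places. At the remaining places, the distributivity of $G$ allows us to change $g'$ and $h'$ so that they hold there as well. Thus $P_G$ is distributive.

Suppose that $P_G\cong\princ L$, and identify these ordered sets. Take $S$ from Lemma~\ref{lcof}. We claim that there is an $i\in T$ with
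\begin{equation}\label{efull}
\set{s(i):s\in S}=G.
\end{equation}
Otherwise, choose for each $i\in T$ an omitted value $\gamma(i)$. It is nonzero since $0\in S$. Define $b\in(G^+)^\omega$ recursively by $b(n)=\gamma(b\rest n)$, and pick $s\in S$ with $s\geq t_b$. By \eqref{ebranch}, $s(b\rest n)=b(n)=\gamma(b\rest n)$ for large $n$. This contradicts the choice of $\gamma$, and proves the claim.

Fix such an $i$. For $e\in G$, let $\hat e\in P_G$ take the value $e$ at $i$ and $0$ elsewhere. Write $\hat1=\cgi Luv$ with $u\leq v$, and let $N=[u,v]$. For $a,b\in N$, we have $\cgi Lab\leq\hat1$, so $\cgi Lab=\hat e$ for a unique $e\in G$. We denote this $e$ by $\delta(a,b)$. For
\[\alpha=\bigvee_{k=1}^m\cgi N{a_k}{b_k}\in\Conc N,\quad\text{where }a_k\leq b_k,\]
let $\mu(\alpha)=\bigvee_{k=1}^m\delta(a_k,b_k)$. This is the least $e\in G$ with $\alpha\subseteq\hat e$. Hence $\mu\colon\Conc N\to G$ is a well-defined $\set{\vee,0}$-homomorphism, and $\mu(\cgi Nuv)=1$.

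Let $\mu(\alpha)\leq e\vee e'$. By \eqref{efull}, there are $s,s'\in S$ with $s(i)=e$ and $s'(i)=e'$. Then $\alpha\subseteq\widehat{e\vee e'}\subseteq s\vee s'$, and the join of $s$ and $s'$ in $P_G$ is also their join in $\Con L$. By \eqref{echain}, each $a_k$ is connected to $b_k$ by a finite chain in $N$ whose steps belong to $s$ or to $s'$. Let $\beta$ and $\beta'$ be the congruences of $N$ generated by the steps of the first and of the second kind, respectively. Then $\alpha\leq\beta\vee\beta'$. A step $\pair c{c'}\in s$ satisfies $\delta(c,c')\leq s(i)=e$, so $\mu(\beta)\leq e$. Similarly, $\mu(\beta')\leq e'$. Thus $\mu$ is weakly distributive, contradicting Lemma~\ref{lruz}.
\end{proof}

It remains to assemble the pieces.

\begin{proof}[Proof of Theorem~\ref{thmmain}]
For part \eqref{tnec}, let $P=\princ L$ and take $S$ from Lemma~\ref{lcof}. If $a\leq b$ and $p=\cg ab\leq s\vee t$ with $s,t\in S$, then \eqref{echain} provides elements $\cg{c_{j-1}}{c_j}$ of $\ideal s\cup\ideal t$. Their join is $p$ in $\Con L$, and hence also in $P$.

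For part \eqref{tsuff}, the lattice $L$ of Section~\ref{sconstr} satisfies $P\cong\princ L$ by Lemmas~\ref{lonto} and~\ref{lsep}. To reduce its size, choose a generating pair for each principal congruence. By the L\"owenheim--Skolem theorem, these pairs lie in an elementary sublattice $L'$ with $|L'|\leq|P|+\aleph_0$. By Mal'cev's description of principal congruences, the relation $\pair ab\in\cg cd$ is defined in all lattices by one countable disjunction of first-order formulas. So it has the same meaning in $L'$ as in $L$, and $\cgi{L'}ab\mapsto\cgi Lab$ is an isomorphism from $\princ{L'}$ onto $\princ L$.

For part \eqref{tvec}, let $P$ be the lattice of finite-dimensional subspaces of $V$. If $\dim V\leq\aleph_0$, then $P$ has a cofinal chain, and \eqref{tsuff} applies. Conversely, let $P$ be representable, and take $S$ as in \eqref{tnec}. For $s,t\in S$, every one-dimensional subspace of $s+t$ is contained in $s$ or in $t$. Thus $s+t=s\cup t$. No vector space is the union of two proper subspaces, so $s$ and $t$ are comparable. Hence $S$ is a chain of finite-dimensional subspaces, and therefore it is countable. Its union is $V$, which gives $\dim V\leq\aleph_0$. For the second assertion, take a space of dimension $\aleph_1$ over the two-element field.

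Part \eqref{tdist} is Lemma~\ref{lPG}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cormain}]
For an ordered set $Q$ without maximal elements, order $Q\times\set{0,1}$ by letting $\pair qi<\pair{q'}j$ iff $q<q'$. Add a zero, and call the result $Q^\dagger$. It contains $Q\times\set0\cong Q$ as a cofinal subset. If $\pair qi$ is an upper bound of two incomparable elements, then so is $\pair q{1-i}$. Hence incomparable elements have no join, and every $\set{\vee,0}$-subsemilattice of $Q^\dagger$ is a chain. By parts \eqref{tnec} and \eqref{tsuff} of the theorem,
\begin{equation}\label{edagger}
Q^\dagger\text{ is representable if and only if $Q$ has a cofinal chain.}
\end{equation}
A directed ordered set without a cofinal chain has no maximal element. So \eqref{edagger} proves the ``if'' part of \eqref{ca}. The ``only if'' part follows from Theorem~\ref{thmmain}\eqref{tsuff}.

To prove \eqref{cb}, let $Q_0$ and $Q_1$ consist of the subsets of $\nu$ and of $\nu^+$, respectively, that have fewer than $\nu$ elements, ordered by inclusion. As $\nu$ is regular, the ordinals below $\nu$ form a cofinal chain in $Q_0$. Suppose that $Q_1$ has a cofinal chain. For $\xi<\nu$, choose a member $Y_\xi$ of this chain with $\xi\in Y_\xi$. Some member contains a point outside $\bigcup_{\xi<\nu}Y_\xi$. It must include every $Y_\xi$, so it has at least $\nu$ elements, a contradiction. By \eqref{edagger}, $Q_0^\dagger$ is representable and $Q_1^\dagger$ is not.

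Each bijection $\pi\colon Y\to Y'$ with $Y\in Q_0$ and $Y'\in Q_1$ induces a partial isomorphism from $Q_0^\dagger$ to $Q_1^\dagger$, given by $0\mapsto0$ and $\pair Ii\mapsto\pair{\pi(I)}i$ for $I\subseteq Y$. By the regularity of $\nu$, we can extend $\pi$ so that any set of fewer than $\nu$ prescribed elements lies in the domain, or in the range, of the induced map. The back-and-forth criterion, see \cite{dickmann}, shows that $Q_0^\dagger$ and $Q_1^\dagger$ are $\mathcal L_{\infty\nu}$-equivalent.
\end{proof}

\end{document}
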